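\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\spn}{\operatorname{span}}

\title{Rainbow $k$-cycles in the cube with $O(n^{k/4})$ colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(n,k)$ be the least number of colors in an edge-coloring of the cube $Q_n$ under which no $k$-cycle repeats a color. Mubayi and Stading proved that $f(n,k)=\Theta(n^{k/4})$ when $4$ divides $k$. For $k\equiv 2\pmod 4$ they placed the exponent between $\lfloor k/4\rfloor$ and $\lceil k/4\rceil$, and conjectured that the smaller value is correct. We prove that
$$f(n,k)<(8n)^{k/4}$$
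for every even $k\ge 4$. This lowers the best known exponent by $1/2$ for all $k\equiv 2\pmod 4$ with $k\ge 14$. The coloring records power sums of conjugation-invariant subsets of a field of order $q^2$. We do not settle the conjecture, but we show that for $k\ge 10$ it cannot be proved by additive colorings built on dense subsets of Fourier-uniform sets, such as those of Bose and Chowla.
\end{abstract}

\section{Introduction}

For graphs $G$ and $H$, let $f(G,H,r)$ be the fewest colors with which the edges of $G$ can be colored so that each copy of $H$ sees at least $r$ of them. When $r=|E(H)|$ no copy of $H$ may repeat a color, and the coloring is called $H$-rainbow. In this note $G$ is the $n$-dimensional cube $Q_n$, and $H$ is a cycle or a smaller cube. Smaller values of $r$ in the cube were recently studied by Heath, Schwieder and Zerbib~\cite{HSZ}.

\begin{defn}
For even $k$ with $4\le k\le 2^n$, put $f(n,k)=f(Q_n,C_k,k)$.
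\end{defn}

Faudree, Gy\'arf\'as, Lesniak and Schelp~\cite{FGLS} showed that $f(n,4)=n$ for $n\ge 6$. The main theorem of Mubayi and Stading~\cite{MS} is that $f(n,k)=\Theta(n^{k/4})$ for fixed $k\equiv 0\pmod 4$. For fixed $k\equiv 2\pmod 4$ they obtained
\begin{equation}\label{old}
c_1n^{\lfloor k/4\rfloor}<f(n,k)<c_2n^{\lceil k/4\rceil},
\end{equation}
where $c_1,c_2>0$ depend on $k$. They conjectured that $f(n,k)=n^{\lfloor k/4\rfloor+o(1)}$, and proved this for $k=6$ by means of Behrend's progression-free sets.

Further bounds can be read off from coding theory. An edge of $Q_n$ is a word over $\{0,1,*\}$ with a single star (see Krotov~\cite{Kr}), so the cosets of a linear ternary code of minimum distance $k/2+1$ form a $C_k$-rainbow coloring. For $k=10$, the codes of Dumer~\cite{D} (see \cite[Section II]{YD}) give the exponent $5/2$ in this way. For $k\ge 14$, ternary BCH codes give the exponent $\lceil (k-2)/3\rceil$, and neither these nor the codes of \cite{YD,Y} improve on (\ref{old}).

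Our main result extends the upper bound $O(n^{k/4})$ to every even $k$.

\begin{thm}\label{main}
For every even $k$ with $4\le k\le 2^n$,
$$f(n,k)<(8n)^{k/4}.$$
If $n$ is an odd power of $2$, then $f(n,k)\le (2n)^{k/4}$.
\end{thm}

This halves the gap between the exponents in (\ref{old}). For instance, $f(n,14)=O(n^{7/2})$ and $f(n,18)=O(n^{9/2})$, in place of $O(n^4)$ and $O(n^5)$. To our knowledge it is the first improvement in the exponent for any $k\equiv 2\pmod 4$ with $k\ge 14$. For $k=10$ it matches the exponent implicit in \cite{D}, and for $k=6$ the bound in \cite{MS} is stronger.

It is observed in \cite{MS} that $C_6$-rainbow and $Q_3$-rainbow colorings are the same thing. Lemma~\ref{span} below gives this in every dimension, so Theorem~\ref{main} also applies to subcubes.

\begin{cor}\label{cubes}
For $2\le d\le n$, we have $f(Q_n,Q_d,d2^{d-1})=f(n,2d)<(8n)^{d/2}$.
\end{cor}

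We have not been able to prove or disprove the conjecture. Our second result shows that the known methods face a real obstacle once $k\ge 10$. It concerns the following class, which contains our coloring, the $C_6$-rainbow coloring of \cite{MS}, and the colorings proposed there for larger $k$. We regard vertices of $Q_n$ as subsets of $[n]$. For $i\notin u$, we write $(u,i)$ for the edge joining $u$ to $u\cup\{i\}$, and call $i$ its direction.

\begin{defn}
An \emph{additive coloring} is specified by a partition of $[n]$ into blocks and, for each block $I$, a finite abelian group $G_I$ together with \emph{weights} $s_a=s_a^I\in G_I$ for $a\in[n]$ and elements $t_i\in G_I$ for $i\in I$. An edge $(u,i)$ with $i\in I$ receives the color
$$\Big(I,\ t_i+\sum_{a\in u}s_a^I\Big).$$
The \emph{size} of the coloring is $\sum_I|G_I|$.
\end{defn}

The \emph{bias} of a set or multiset $\Omega$ in a finite abelian group is the least $\beta\ge 0$ such that $|\sum_{g\in\Omega}\chi(g)|\le\beta|\Omega|$ for every nontrivial character $\chi$.

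\begin{thm}\label{barrier}
Fix $k=4m+2\ge 10$, $K>0$ and $0<\delta\le 1$, and put $\epsilon=\delta/(3k)$. Let $n$ be sufficiently large, and consider an additive $C_k$-rainbow coloring of $Q_n$.
\begin{enumerate}
\item[(i)] Suppose that for each block $I$, the group $G_I$ is a vector space over $\F_2$ and the multiset of weights has bias at most $K/\sqrt n$. Then the size is at least $cn^{k/4}$, where $c=c(k,K)>0$.
\item[(ii)] Suppose that for each block $I$, the weights lie in a set $\Omega\subset G_I$ of at most $n^{1+\epsilon}$ elements and of bias at most $n^{-\delta}$. Then the size exceeds $n^{m+\epsilon}$.
\end{enumerate}
\end{thm}

Our coloring satisfies the hypothesis of (i) when $n$ is an odd power of $2$, so it is optimal in that class up to a constant factor. Part (ii) fails for $k=6$, where the coloring of \cite{MS} has one block and size $n^{1+o(1)}$, and one may take $\Omega$ to be the whole group. Sidon sets avoiding an equation in five variables were studied by Conlon, Fox, Sudakov and Zhao~\cite{CFSZ} and by Prendiville~\cite{P}. Their results need no hypothesis on bias, but save less than a power.

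The \emph{span} of two edges $e=(u,i)$ and $f=(v,j)$ is
$$\spn(e,f)=|(u\triangle v)\cup\{i,j\}|.$$
It is the dimension of the smallest subcube containing both edges.

\section{Proof of Theorem \ref{main}}

We first determine which pairs of edges must get different colors.

\begin{lem}\label{span}
Let $e,f$ be distinct edges of $Q_n$ and let $d\ge 2$. If $e$ and $f$ lie on a common $C_{2d}$, then $\spn(e,f)\le d$. The converse holds if $d\le n$.
\end{lem}

\begin{proof}
Write $e=(u,i)$ and $f=(v,j)$. A cycle uses each direction an even number of times, so a $C_{2d}$ uses at most $d$ directions. If it contains $e$ and $f$, these include $i$, $j$ and all of $u\triangle v$.

For the converse, let $W=(u\triangle v)\setminus\{i,j\}$. Suppose that $i\ne j$. There are endpoints $x$ of $e$ and $y$ of $f$ with $x\triangle y=W$. Make a list of $d$ distinct directions that begins with $i$, then the elements of $W$, then $j$. Start at the endpoint of $e$ other than $x$, and follow the list twice. This traces a $C_{2d}$ through $e$ and $f$.

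Now suppose that $i=j$, so that $W\neq\emptyset$. Choose a set $W'$ of $d-1-|W|$ directions outside $W\cup\{i\}$. Starting at $u$, flip one at a time the coordinates in $W$, $\{i\}$, $W'$, $W$, $W'$, $\{i\}$, in this order. This again traces a $C_{2d}$ through $e$ and $f$.
\end{proof}

Thus for $d\le n$ every $C_{2d}$ lies in a subcube of dimension $d$, and any two edges of a copy of $Q_d$ lie on a $C_{2d}$. This gives the equality in Corollary~\ref{cubes}.

We need the distance bound for binary BCH codes, due to Bose and Ray-Chaudhuri~\cite{BRC} and Hocquenghem~\cite{H}. It was used by Linial, Meshulam and Tarsi~\cite{LMT} to color the vertices of the cube. We include the short proof.

\begin{lem}\label{bch}
Let $Z$ be a subset of a field of characteristic $2$ with $|Z|$ even and $2\le |Z|\le 2d-2$. Then $\sum_{\alpha\in Z}\alpha^r\neq 0$ for some $r\in\{1,3,\dots,2d-3\}$.
\end{lem}

\begin{proof}
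Put $p_r=\sum_{\alpha\in Z}\alpha^r$, with $0^0=1$. We have $p_0=0$ since $|Z|$ is even, and $p_{2r}=p_r^2$. If the lemma failed, we would therefore have $p_r=0$ for all $0\le r<|Z|$. This is impossible, as the Vandermonde matrix of $Z$ is nonsingular.
\end{proof}

The plan is to replace each coordinate by a pair of elements of a field of order about $2n$. An edge is represented by the pairs of its lower endpoint, together with half of the pair belonging to its direction. If the resulting set is invariant under conjugation, its power sums lie in a subfield of order about $\sqrt n$, and so cost half as much to record. (Checks with values in a subfield are used in a different way in \cite{D,YD}.) Only about $\sqrt n$ of the pairs can be halved without losing invariance. We therefore handle the directions in blocks of that size, and reassign the pairs for each block.

\medskip
\noindent{\bf Construction 1.}
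Let $d=k/2$, and let $q$ be the least power of $2$ with $q^2\ge 2n$. Note that $q^2<8n$. Split $\F_{q^2}$ into $q^2/2$ disjoint pairs as follows. The elements outside $\F_q$ form the conjugate pairs $\{\alpha,\alpha^q\}$. The elements of $\F_q$ are split arbitrarily into $q/2$ pairs, which we call \emph{real}.

Partition $[n]$ into $\lceil 2n/q\rceil\le q$ blocks, each of size at most $q/2$. For each block $I$, assign distinct pairs $P_1^I,\dots,P_n^I$ to the $n$ coordinates, in such a way that $P_i^I$ is real for every $i\in I$. This is possible because $|I|\le q/2$ and $n\le q^2/2$. For $i\in I$, fix an element $\alpha_i\in P_i^I$.

Given an edge $e=(u,i)$, let $I$ be the block containing $i$, and put
$$X(e)=\{\alpha_i\}\cup\bigcup_{a\in u}P_a^I,\qquad \sigma_r(e)=\sum_{\alpha\in X(e)}\alpha^r.$$
The color of $e$ is
$$\big(I,\ \sigma_1(e),\ \sigma_3(e),\ \dots,\ \sigma_{2d-3}(e)\big).\qed$$

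\medskip
We first count the colors. The map $\alpha\mapsto\alpha^q$ preserves every pair and fixes $\alpha_i$, so it permutes $X(e)$. Hence $\sigma_r(e)^q=\sigma_r(e)$, that is, $\sigma_r(e)\in\F_q$. There are $d-1$ sums and at most $q$ blocks, so the number of colors is at most
$$q^d<(8n)^{k/4}.$$
If $n$ is an odd power of $2$, then $q^2=2n$ and $q^d=(2n)^{k/4}$.

It remains to show that the coloring is $C_k$-rainbow. Suppose that two distinct edges $e=(u,i)$ and $f=(v,j)$ of a $C_k$ have the same color. Then $i$ and $j$ lie in the same block $I$, so $X(e)$ and $X(f)$ are built from the same pairs. Let
$$Z=X(e)\triangle X(f),\qquad W=(u\triangle v)\setminus\{i,j\}.$$
For $a\notin\{i,j\}$, the set $Z$ contains $P_a^I$ if $a\in W$, and is disjoint from it otherwise.

If $i=j$, then $Z$ is disjoint from $P_i^I$, so $|Z|=2|W|$. Here $|W|\ge 1$ because $e\ne f$, and $|W|\le d-1$ by Lemma~\ref{span}.

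If $i\neq j$, then $X(e)$ contains one element of $P_i^I$, while $X(f)$ contains both or neither. So $Z$ contains exactly one element of $P_i^I$, and likewise exactly one element of $P_j^I$. Hence $|Z|=2|W|+2$, and $|W|\le d-2$ by Lemma~\ref{span}.

In both cases $|Z|$ is even and $2\le|Z|\le 2d-2$. But the characteristic is $2$, so
$$\sum_{\alpha\in Z}\alpha^r=\sigma_r(e)+\sigma_r(f)=0\qquad\text{for } r=1,3,\dots,2d-3.$$
This contradicts Lemma~\ref{bch}. \qed

\section{Proof of Theorem \ref{barrier}}

By Lemma~\ref{span}, distinct edges of span at most $2m+1$ have different colors. For a fixed $i\in I$ this applies to any two edges $(u,i)$ with $|u|=m$, so
\begin{equation}\label{trivial}
|G_I|\ge\binom{n-1}{m}\qquad\text{for every block } I.
\end{equation}
Unless stated otherwise, sums over $\chi$ run over all characters of the group in question.

\medskip
\noindent{\bf Part (i).}
Fix a block $I$ and put $h=2m-1$. We claim that for distinct $i,j\in I$ and all $a_1,\dots,a_h\in[n]$,
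$$t_i+t_j\ne s_{a_1}+\dots+s_{a_h}.$$
Otherwise, let $A$ be the set of indices that occur an odd number of times among $a_1,\dots,a_h$. Then the edges $(A\setminus\{i\},i)$ and $(A\cap\{i\},j)$ have the same color and span at most $h+2=2m+1$, a contradiction. Comparing the edges $(\emptyset,i)$ and $(\emptyset,j)$ shows also that $t_i\neq t_j$.

Put $S(\chi)=\frac1n\sum_{a\in[n]}\chi(s_a)$ and $T(\chi)=\sum_{i\in I}\chi(t_i)$; both are real. By the claim and the orthogonality of characters,
$$0=\sum_{i\ne j}\sum_\chi S(\chi)^h\chi(t_i+t_j)=\sum_\chi S(\chi)^h\big(T(\chi)^2-|I|\big).$$
The trivial character contributes $|I|(|I|-1)$. Since $\sum_\chi T(\chi)^2=|G_I||I|$, the others contribute at most $2(K/\sqrt n)^h|G_I||I|$ in absolute value. Thus
$$|G_I|\ge\frac{(|I|-1)\,n^{m-1/2}}{2K^h}.$$
Using (\ref{trivial}) when $|I|=1$, we get $|G_I|\ge c|I|n^{m-1/2}$ for every block. Summing over the blocks proves (i).

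\medskip
\noindent{\bf Part (ii).}
Suppose that the size is at most $n^{m+\epsilon}$. By (\ref{trivial}) there are $O(n^\epsilon)$ blocks, so some block $I$ has size at least a constant times $n^{1-\epsilon}$. Let $G=G_I$, let $\Omega$ be the set given by the hypothesis, and let $\beta\le n^{-\delta}$ be its bias. Fix $p\in I$, and choose disjoint sets $B_0,\dots,B_{m-1}\subset I\setminus\{p\}$, each of size $\ell=\lfloor(|I|-1)/m\rfloor$. Put
$$L=\frac{|\Omega|}{\ell}=O(n^{2\epsilon}),\qquad \kappa=\frac{|G|}{\ell^m}=O(n^{(m+1)\epsilon}).$$
As $m\ge2$, we have $(2m+16)\epsilon<\delta$ and $(m+8)\epsilon<1$. Therefore
\begin{equation}\label{small}
\beta\kappa^2L^7=o(1)\qquad\text{and}\qquad \kappa L^3/\ell=o(1).
\end{equation}

\smallskip
\noindent\emph{Step 1: an equation with only trivial solutions.}
Write $t_j'=s_j-t_j$. We claim that if $i,j,c\in B_0$ and $a_r,b_r\in B_r$ for $1\le r<m$, and
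\begin{equation}\label{eq}
t_i+t'_j-s_c+\sum_{r=1}^{m-1}(s_{a_r}-s_{b_r})=0,
\end{equation}
then $i=j=c$ and $a_r=b_r$ for all $r$. Indeed, let $u=\{j,a_1,\dots,a_{m-1}\}$ and $v=\{c,b_1,\dots,b_{m-1}\}$, and consider the edges
$$\begin{array}{ll}
(u,i)\text{ and }(v,j)&\text{if } i\ne j\text{ and } c\ne j,\\
(u\setminus\{j\},i)\text{ and }(v\setminus\{j\},j)&\text{if } i\ne j\text{ and } c=j,\\
(u,p)\text{ and }(v,p)&\text{if } i=j.
\end{array}$$
In each case the two edges have span at most $2m+1$, and (\ref{eq}) says that they have the same color. So they coincide, which forces $i=j$ and $u=v$. This proves the claim.

Taking $c=j$ in (\ref{eq}) shows that the $\ell^m$ sums $t_i+s_{a_1}+\dots+s_{a_{m-1}}$ are distinct. Taking $c=i$ shows the same with $t'$ in place of $t$. The claim also shows that the weights $s_a$ with $a\in B_r$ are distinct, for each $0\le r<m$. In particular $\kappa\ge1$ and $L\ge 1$.

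For a character $\chi$ of $G$, define
$$\mu_r(\chi)=\frac1\ell\sum_{a\in B_r}\chi(s_a),\qquad w(\chi)=\prod_{r=1}^{m-1}|\mu_r(\chi)|^2,$$
and define unit vectors in $\mathbb C^{B_0}$ by
$$x_\chi=\ell^{-1/2}\big(\chi(t_i)\big)_{i\in B_0},\qquad y_\chi=\ell^{-1/2}\big(\overline{\chi(t'_i)}\big)_{i\in B_0}.$$
Note that $y_\chi^*x_\chi=\mu_0(\chi)$. By orthogonality, the claim and the two statements on distinct sums become the matrix identities
\begin{gather}
\sum_\chi w(\chi)\overline{\mu_0(\chi)}\,x_\chi y_\chi^*=\frac{\kappa}{\ell}\Id,\label{id1}\\
\sum_\chi w(\chi)\,x_\chi x_\chi^*=\sum_\chi w(\chi)\,y_\chi y_\chi^*=\kappa\Id.\label{id2}
\end{gather}

\smallskip
\noindent\emph{Step 2: there are few large Fourier coefficients.}
For every set $\Lambda$ of characters and every $0\le r<m$, we have
\begin{equation}\label{sieve}
\sum_{\chi\in\Lambda}|\mu_r(\chi)|^2\le L(1+\beta|\Lambda|).
\end{equation}
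This is the standard Hal\'asz--Montgomery argument (see \cite{Mo}). Let $M$ be the left side and put $\phi=\sum_{\chi\in\Lambda}\overline{\mu_r(\chi)}\chi$. Then $M$ is the average of $\phi(s_a)$ over $a\in B_r$, and these $s_a$ are distinct elements of $\Omega$. By Cauchy--Schwarz,
$$M^2\le\frac{L}{|\Omega|}\sum_{g\in\Omega}|\phi(g)|^2\le L\Big(M+\beta\Big(\sum_{\chi\in\Lambda}|\mu_r(\chi)|\Big)^2\Big)\le LM(1+\beta|\Lambda|),$$
which gives (\ref{sieve}).

Let $\Lambda_\tau=\{\chi:|\mu_0(\chi)|\ge\tau\}$, and put
$$\eta=\frac1{8L},\qquad \theta=\frac{1}{512\,\kappa L^3}\le\eta.$$
By (\ref{small}), $2L\beta\le\theta^2$ for large $n$. So for $\tau\ge\theta$, inequality (\ref{sieve}) gives $\tau^2|\Lambda_\tau|\le L+\tau^2|\Lambda_\tau|/2$, that is, $|\Lambda_\tau|\le 2L/\tau^2$. In particular $|\Lambda_\eta|\le128L^3$ and $\beta|\Lambda_\theta|\le1$. Since $m\ge2$, we have $w(\chi)\le|\mu_1(\chi)|^2$, and another application of (\ref{sieve}) yields
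\begin{equation}\label{mass}
\sum_{\chi\in\Lambda_\theta}w(\chi)\le 2L.
\end{equation}

\smallskip
\noindent\emph{Step 3: a trace.}
Let $\Pi$ be the orthogonal projection onto the subspace generated by the $x_\chi$ with $\chi\in\Lambda_\eta$. Its rank $D$ is at most $128L^3$. Multiplying (\ref{id1}) by $\Pi$ and taking traces, we obtain
$$\frac{\kappa D}{\ell}=\sum_\chi w(\chi)\overline{\mu_0(\chi)}\;y_\chi^*\Pi x_\chi.$$
We split this sum into three parts.

A term with $\chi\in\Lambda_\eta$ equals $w(\chi)|\mu_0(\chi)|^2\ge0$, and the trivial character gives $1$. So these terms add up to at least $1$.

By (\ref{mass}), the terms with $\chi\in\Lambda_\theta\setminus\Lambda_\eta$ have total absolute value at most $2L\eta=1/4$.

By (\ref{id2}), both $\sum_\chi w(\chi)\|\Pi x_\chi\|^2$ and $\sum_\chi w(\chi)\|\Pi y_\chi\|^2$ equal $\kappa D$. So by Cauchy--Schwarz, the terms with $\chi\notin\Lambda_\theta$ have total absolute value at most
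$$\theta\sum_\chi w(\chi)\,\|\Pi y_\chi\|\,\|\Pi x_\chi\|\le\theta\kappa D\le\frac14.$$

Altogether $128\kappa L^3/\ell\ge\kappa D/\ell\ge1/2$, which contradicts (\ref{small}). \qed

\section{Concluding Remarks}

Theorem~\ref{barrier} applies to the standard algebraic choices of weights. Construction 1 is additive, with $G_I=\F_q^{d-1}$,
$$s_a=\Big(\sum_{\alpha\in P_a^I}\alpha^r\Big)_{r=1,3,\dots,2d-3}\qquad\text{and}\qquad t_i=(\alpha_i^r)_{r=1,3,\dots,2d-3}.$$
A nontrivial character of $G_I$ sends the weight of a conjugate pair $\{\alpha,\alpha^q\}$ to $(-1)^{\Tr g(\alpha)}$, where $\Tr$ is the absolute trace of $\F_{q^2}$ and $g$ is a polynomial of odd degree at most $2d-3$. Weil's bound \cite[Theorem 5.38]{LN} states that the sum of $(-1)^{\Tr g(\alpha)}$ over $\F_{q^2}$ has absolute value at most $(\deg g-1)q$. When $n=q^2/2$ all pairs are used, and it follows that the weights have bias at most $(d-1)q/n=O(n^{-1/2})$. By part (i), no other choice of blocks or of the $t_i$ can lower the exponent for these weights.

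The Bose--Chowla set \cite{BC} is the set $\xi+\F_q$ in the group $\F_{q^m}^*$, where $\xi$ has degree $m$ over $\F_q$. Katz~\cite{Ka} proved that its bias is at most $(m-1)/\sqrt q$. Bias is unchanged on taking the preimage under a surjective homomorphism. So part (ii) covers every subset of a Bose--Chowla set of density $n^{-o(1)}$, even after an arbitrary extra coordinate from a group of order $n^{o(1)}$ has been appended to the weights. In particular, the solution-free sets that Mubayi and Stading ask for in order to prove their conjecture cannot be obtained by thinning a Bose--Chowla set.

For unrestricted colorings we have no lower bound beyond the one in (\ref{old}). For $k\equiv2\pmod4$ and $k\ge10$, the exponent of $f(n,k)$ is now confined to the interval $[k/4-1/2,\,k/4]$. The conjecture of \cite{MS} predicts the left endpoint. In view of Theorem~\ref{barrier}, it is also natural to ask about the right one.

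\begin{ques}
Is $f(n,k)=\Theta(n^{k/4})$ for every fixed even $k\ge 8$?
\end{ques}

\end{document}
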